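\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathfrak t}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Hamiltonian actions on generalized complex manifolds]{The structure of hamiltonian group actions on compact generalized complex manifolds}
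\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with a hamiltonian action on a compact, possibly twisted, generalized complex manifold $M$. We show that every orbit has a neighborhood which is the product of a hamiltonian symplectic $G$-manifold and a holomorphic Poisson manifold on which the action and the moment map are trivial. We deduce the non-abelian convexity theorem and the stratification of singular quotients. We also show that every symplectic leaf, closed or not, maps onto the whole moment polytope, and that every reduced space has the same space of leaves as $M$.\\
We then prove Kirwan surjectivity, both for de Rham cohomology and for the Lie algebroid cohomology that governs deformations of the structure, and we compute the latter from the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

A generalized complex structure on a manifold $M$ is an integrable orthogonal complex structure on an exact Courant algebroid over $M$ \cite{Hitchin, Gualtieri}. Symplectic and complex manifolds are the two extreme cases. In general $M$ is partitioned into symplectic leaves, which need not be closed and whose dimension may jump. Transversally to a leaf, $M$ looks like a holomorphic Poisson manifold \cite{AbouzaidBoyarchenko, Bailey}.

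Hamiltonian actions on these manifolds were introduced in \cite{BCG, Hu, LinTolman, StienonXu} in order to extend symplectic reduction. Uribe \cite{Uribe} described the underlying actions on exact Courant algebroids as symmetries of $\R[2]$-bundles over $T[1]M$, and characterized the hamiltonian ones by cocycles in the Cartan model. These works explain how to form a quotient. They leave open what a hamiltonian generalized complex manifold looks like, and what its quotients remember of it. In symplectic geometry such questions are answered by the normal form of Marle and Guillemin--Sternberg \cite{Marle, GS}, by Kirwan's convexity and surjectivity theorems \cite{KirwanBook, KirwanConvexity}, and by the stratification theorem of Sjamaar and Lerman \cite{SL}.

In the generalized context the known answers are partial. For tori, Nitta \cite{Nitta} proved convexity, and Baird and Lin \cite{BairdLin} proved Kirwan surjectivity in ordinary and twisted de Rham cohomology. For compact groups, Goldberg \cite{Goldberg} partitioned the singular quotients into generalized complex manifolds. As far as we know, no normal form for the structure around an orbit was available, and neither convexity nor surjectivity was known for non-abelian groups. The symplectic proofs do not simply carry over. Convexity is false for compact Poisson manifolds, and on a non-compact generalized complex manifold a stabilizer can act non-trivially on the holomorphic directions (see section \ref{subsection examples}).

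The observation behind this paper is that compactness of $M$ rules this out completely: \emph{every stabilizer acts trivially on the normal space to the symplectic leaf}. It leads to our main result, Theorem \ref{theorem splitting}. If $G$ and $M$ are compact and connected, then every orbit has a neighborhood isomorphic, as a hamiltonian generalized complex manifold, to
\[
Y\times N,
\]
where $Y$ is a hamiltonian symplectic $G$-manifold and $N$ is a holomorphic Poisson manifold with trivial action and trivial moment map. There is no assumption on the twisting or on the way the type changes. Compactness of $G$ is no restriction for semisimple groups (Proposition \ref{proposition semisimple}). Section \ref{section actions} establishes the statement on stabilizers, and section \ref{section splitting} proves the theorem.

In section \ref{section polytope} we show that the moment image meets a Weyl chamber in a convex polytope, that the fibers are connected, and that the reduced spaces are stratified. We also find a rigidity property of the leaves. Each leaf, however small its dimension and whether or not it is closed, meets every non-empty level of the moment map in a connected set. Consequently all the reduced spaces have the same space of leaves as $M$, with the same transverse holomorphic Poisson structures. Hamiltonian reduction of a compact manifold can therefore neither create nor destroy type change. In particular, if one reduced space is a point, then $M$ is symplectic.

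In section \ref{section cohomology} we study the cohomology $H^\bullet(M,L)$ of the $+i$-eigenbundle $L$, which controls automorphisms and deformations of the structure. We prove Kirwan surjectivity for every compact connected group, for this cohomology as well as for de Rham cohomology (Theorem \ref{theorem surjectivity}). Thus every infinitesimal deformation of a smooth quotient comes from $M$. We also prove the formula
\[
H^k(M,L)\cong\bigoplus_F H^{k-\lambda_F}(F,L_F),
\]
where $F$ runs over the fixed components of a maximal torus and $\lambda_F$ is a Morse index (Theorem \ref{theorem fixed points}). We close by comparing these results with the literature.

\section{Hamiltonian symmetries of generalized complex manifolds}\label{section actions}

This section fixes conventions and proves the two facts about fixed points on which the rest of the paper depends.

\subsection{Generalized complex structures}

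Let $M$ be a manifold of dimension $2n$ with a closed real 3-form $H$. The exact Courant algebroid $E=TM\oplus T^*M$ has the pairing and bracket
\begin{align*}
\langle X+\alpha,X'+\alpha'\rangle&=\alpha(X')+\alpha'(X),\\
[X+\alpha,X'+\alpha']&=[X,X']+\LL_X\alpha'-\iota_{X'}d\alpha-\iota_{X'}\iota_XH .
\end{align*}
It acts on forms by $(X+\alpha)\cdot\varphi=\iota_X\varphi+\alpha\wedge\varphi$.

A \emph{generalized complex structure} is an orthogonal endomorphism $\JJ$ of $E$ with $\JJ^2=-1$ whose $+i$-eigenbundle $L$ is involutive. We recall the following from \cite{Gualtieri}. The structure is determined by its \emph{canonical line} $\KK\subset\Lambda^\bullet T^*_\C M$, which consists of the forms annihilated by $L$. At each point $\KK$ is spanned by
\begin{equation}\label{equation spinor}
e^{b+i\omega}\wedge\Theta,\qquad \omega^{n-k}\wedge\Theta\wedge\overline\Theta\neq0,
\end{equation}
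with $b,\omega$ real 2-forms and $\Theta$ decomposable of degree $k$. The integer $k$ is the \emph{type}, and the non-vanishing condition is open. Involutivity means that a local generator $\varphi$ satisfies $d\varphi+H\wedge\varphi=v\cdot\varphi$ for some section $v$ of $E_\C$. When $H=0$, Cartan's formula therefore gives
\begin{equation}\label{equation flow}
\LL_X\varphi+d\gamma\wedge\varphi=\langle X+\gamma,v\rangle\,\varphi
\qquad\text{for } X+\gamma\in\Gamma(L).
\end{equation}

For a covector $\beta$, let $\pi^\sharp\beta$ be the vector part of $\JJ\beta$. This defines a Poisson structure $\pi$, whose symplectic leaves we simply call \emph{leaves}. Their tangent spaces are the real kernels of $\Theta$, of codimension $2k$. Note that $\JJ\beta+i\beta\in L$ for every real $\beta$.

A real 2-form $B$ changes the splitting of $E$. This \emph{$B$-transform} replaces $\KK$ by $e^B\wedge\KK$ and $H$ by $H-dB$, and it preserves $\pi$. A symplectic form $\omega$ has canonical line spanned by $e^{i\omega}$. A holomorphic Poisson structure $\varpi$ on $N\subset\C^k$ has canonical line $\KK_N$ spanned by $e^{\varpi}\cdot dz_1\wedge\dots\wedge dz_k$. We will use Bailey's theorem \cite{Bailey}: near a point where $\pi$ vanishes, every generalized complex structure is a $B$-transform of a holomorphic Poisson structure.

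\subsection{Hamiltonian actions}

For a $G$-action on $M$ and $\xi\in\g$, let $\xi_M$ be the generating vector field and $\iota_\xi$ the contraction with it.

\begin{definition}\label{definition hamiltonian}
A \emph{hamiltonian action} of $G$ on $(M,H,\JJ)$ consists of an action preserving $H$ and $\JJ$, an equivariant linear map $\alpha:\g\to\Omega^1M$, and an equivariant \emph{moment map} $\mu:M\to\g^*$, such that
\[
d\alpha_\xi+\iota_\xi H=0,\qquad e_\xi:=\xi_M+\alpha_\xi+i\,d\mu^\xi\in\Gamma(L).
\]
\end{definition}

This is the definition of Lin and Tolman \cite{LinTolman}, up to signs. The second condition says that $\JJ d\mu^\xi=\xi_M+\alpha_\xi$. In particular $\xi_M=\pi^\sharp d\mu^\xi$, so the orbits of a connected group lie in leaves. Since $L$ is isotropic, $\iota_\xi\alpha_\xi=0$. Hence $H+\alpha$ is closed for the Cartan differential $d+\iota_\xi$, and the action on $E$ is hamiltonian in the sense of \cite{Uribe}.

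The transform by an invariant form $B$ replaces $\alpha_\xi$ by $\alpha_\xi-\iota_\xi B$ and leaves $\mu$ unchanged. For a symplectic manifold with $\alpha=0$ the definition reads $\iota_\xi\omega=-d\mu^\xi$.

For semisimple groups, the whole definition follows from its Poisson part.

\begin{proposition}\label{proposition semisimple}
Let a connected, simply connected, semisimple Lie group $G$ act on a compact generalized complex manifold, with an equivariant map $\mu$ such that $\xi_M=\pi^\sharp d\mu^\xi$. Then the non-compact simple factors of $G$ act trivially, and the action is hamiltonian after a $B$-transform.
\end{proposition}

\begin{proof}
The functions $\mu^\xi$ form a quotient of the adjoint representation, and $G$ preserves the supremum norm on it. Hence $\mu^\xi=0$ on the non-compact simple factors, and we may assume that $G$ is compact.

Exact 1-forms have zero bracket with everything on their right, and $\JJ du+i\,du\in\Gamma(L)$. So the real derivation $[\JJ du,\cdot\,]$ preserves $L$, and thus commutes with $\JJ$. It follows that $[\JJ d\mu^\xi,\JJ d\mu^\eta]=\JJ d(\xi_M\mu^\eta)$. Therefore the derivations $[\JJ d\mu^\xi,\cdot\,]$ define an action of $\g$ on $(E,\JJ)$. This action integrates to $G$, since $M$ is compact and $G$ is simply connected. Choose an invariant isotropic splitting by averaging, and write $\JJ d\mu^\xi=\xi_M+\alpha_\xi$ in it. Invariance of the splitting is the equation $d\alpha_\xi+\iota_\xi H=0$.
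\end{proof}

\emph{From now on, except in section \ref{subsection examples}, $G$ is a compact connected Lie group with a hamiltonian action on a compact connected generalized complex manifold $M$.}

\subsection{Fixed points and stabilizers}

The next lemma, with its use of the maximum principle, is essentially due to Nitta \cite{Nitta}; see also \cite{BairdLin}.

\begin{lemma}\label{lemma maximum}
\begin{enumerate}
\item If $\xi_M(y)=0$, then $d\mu^\xi$ and $\alpha_\xi$ vanish at $y$.
\item If $u\in C^\infty(M,\C)$ and $du\in\Gamma(L)$, then $u$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive definite metric on $E$ invariant under $G$ and $\JJ$. Diagonalizing the pairing with respect to it gives an invariant decomposition $E=E_+\oplus E_-$ into a positive and a negative definite subbundle. Since $T^*M$ is isotropic, the projection $T^*M\to E_+$ is an isomorphism. It transports $\JJ$ to a $G$-invariant almost complex structure $J$ on $T^*M$, and $J\beta=\JJ\beta$ whenever $\JJ\beta$ is a covector.

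On a compact connected almost complex manifold, a real function $h$ with $d(Jdh)=0$ is constant. Indeed, the trace of this equation with respect to a hermitian metric is an elliptic equation without term of order zero, and Hopf's maximum principle applies. In (2) we have $Jd\,\mathrm{Im}\,u=d\,\mathrm{Re}\,u$, so $u$ is constant.

For (1), let $S$ be the closure of $\exp(\R\xi)$, and let $F$ be the component of $M^S$ through $y$. It is a compact almost complex submanifold. At its points $\alpha_\xi=Jd\mu^\xi$, and both covectors are $S$-invariant, so they belong to $(T^*M)^S=T^*F$. On $F$ we get $d(Jd\mu^\xi)=-\iota_\xi H=0$. Hence $\mu^\xi|_F$ is constant and both covectors vanish.
\end{proof}

\begin{proposition}\label{proposition stabilizer}
For every $x\in M$, the stabilizer $G_x$ acts trivially on $T_xM/\im\pi_x^\sharp$.
\end{proposition}

\begin{proof}
Let $g\in G_x$, and let $\Gamma$ be the closed subgroup it generates. Since $G$ is connected, $\Gamma$ lies in a maximal torus $T$. Let $F$ be the component of $M^\Gamma$ through $x$. For $y\in F$, the group $\Gamma$ acts trivially on $T_yM/\im\pi_y^\sharp$ if and only if $T_yF+\im\pi^\sharp_y=T_yM$. So the set $Z\subset F$ where this fails is compact. It is preserved by the hamiltonian flows of all $\Gamma$-invariant functions. We claim that it is empty.

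Otherwise, choose $\xi\in\T$ with $\exp(\R\xi)$ dense in $T$, and a point $y\in Z$ at which $\mu^\xi|_Z$ is minimal. For every $\Gamma$-invariant function $u$ we have, at $y$,
\[
0=d\mu^\xi(\pi^\sharp du)=-du(\xi_M).
\]
The vector $\xi_M(y)$ is fixed by $\Gamma$, so it is zero. By Lemma \ref{lemma maximum}, $d\mu^\xi(y)=0$. The linearization of $\xi_M=\pi^\sharp d\mu^\xi$ at $y$ is therefore $\pi_y^\sharp\circ\mathrm{Hess}_y\,\mu^\xi$, which takes values in $\im\pi_y^\sharp$. Thus $\exp(\R\xi)$, and hence all of $T$, acts trivially on $T_yM/\im\pi^\sharp_y$. This contradicts $y\in Z$.
\end{proof}

\section{Neighborhoods of orbits}\label{section splitting}

We now turn Proposition \ref{proposition stabilizer} into a normal form, and then show by examples that its hypotheses are needed.

\subsection{The splitting theorem}

\begin{theorem}\label{theorem splitting}
Let $x\in M$ be a point of type $k$. There exist
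\begin{itemize}
\item a hamiltonian symplectic $G$-manifold $(Y,\omega_Y,\mu_Y)$,
\item a ball $N\subset\C^k$, with trivial $G$-action and with a holomorphic Poisson structure vanishing at $0$,
\item an equivariant diffeomorphism from an invariant neighborhood $U$ of $G\cdot x$ to $Y\times N$, taking $x$ into $Y\times\{0\}$, and
\item an invariant real 2-form $B$ on $U$,
\end{itemize}
such that, on $U=Y\times N$,
\[
H=dB,\qquad \alpha_\xi=\iota_\xi B,\qquad e^B\wedge\KK=e^{i\omega_Y}\wedge\KK_N,\qquad \mu=\mu_Y .
\]
\end{theorem}

We call $U=Y\times N$ a \emph{product chart} at $x$. We will freely shrink $Y$ around the orbit and $N$ around $0$.

The proof uses Euler-like vector fields, following Bursztyn, Lima and Meinrenken \cite{BLM}. A vector field is \emph{Euler-like} along a submanifold $P$ if it vanishes on $P$ and its linearization induces the identity of the normal bundle. By \cite[Section 2]{BLM}, there is then a unique germ of tubular neighborhood of $P$ in which it is the Euler vector field. If a compact group preserves $P$ and the vector field, this tubular neighborhood is equivariant.

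\begin{proof}
Put $K=G_x$. We work on invariant tubular neighborhoods $U$ of the orbit, shrinking them when necessary.

\smallskip
\emph{Step 1. Removing the twist.} The group $H^3_G(U)=H^3_G(G/K)=H^3(BK;\R)$ vanishes. Hence there are an invariant 2-form $B_1$ and an equivariant map $h:U\to\g^*$ with $H=dB_1$ and $\alpha_\xi=\iota_\xi B_1+dh^\xi$. After the transform by $B_1$ we have
\[
H=0,\qquad e_\xi=\xi_M+d\Phi^\xi,\qquad \Phi:=h+i\mu .
\]
By Lemma \ref{lemma maximum}, $d\Phi^\xi$ vanishes wherever $\xi_M$ does.

\smallskip
\emph{Step 2. Retracting onto a transversal.} Choose $K$-invariant decompositions
\[
\im\pi_x^\sharp=T_x(G\cdot x)\oplus W,\qquad T_xM=\im\pi^\sharp_x\oplus W'.
\]
By Proposition \ref{proposition stabilizer}, $K$ acts trivially on $W'$. The slice theorem thus gives a ball $N\subset W'$ and an invariant submanifold $P=G/K\times N$ with normal bundle $(G\times_KW)\times N$. If $N$ is small, $P$ is transverse to the leaves.

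By transversality there is an invariant bundle map from the normal bundle to $T^*M|_P$ whose composite with $\pi^\sharp$ is the identity modulo $TP$. Take an invariant real 1-form $\beta$ which vanishes at the points of $P$ and has this map as normal derivative. Then
\[
\JJ\beta+i\beta=X+\gamma
\]
is an invariant section of $L$ which vanishes along $P$, and $X=\pi^\sharp\beta$ is Euler-like. In the associated tubular neighborhood we have $U=Y\times N$, where $Y$ is a disc bundle in $G\times_KW$. Let $\kappa_t$, $0\le t\le1$, be multiplication by $t$ in $W$.

Let $\varphi$ generate $\KK$ over the part of $U$ lying above a small open subset of $P$. Put $c=\langle X+\gamma,v\rangle$. By \eqref{equation flow},
\[
\frac{d}{dt}\kappa_t^*\varphi=\frac1t\,\kappa_t^*(c-d\gamma)\wedge\kappa_t^*\varphi .
\]
The coefficient is smooth at $t=0$, because $c$ and $\gamma$ vanish along $P$. Integrating this equation, we find that $\kappa_0^*\varphi$ is nowhere zero and that
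\begin{equation}\label{equation retraction}
\KK=e^{\sigma_1}\wedge\kappa_0^*\KK,\qquad \sigma_1:=-\int_0^1\kappa_t^*d\gamma\,\frac{dt}{t}.
\end{equation}
The complex 2-form $\sigma_1$ is closed and invariant. Isotropy of $L$ gives $\gamma(\xi_M)=-X\Phi^\xi$, and invariance gives $\iota_\xi d\gamma=-d(\gamma(\xi_M))$. Therefore
\begin{equation}\label{equation sigma1}
\iota_\xi\sigma_1=-d\int_0^1\kappa_t^*(X\Phi^\xi)\,\frac{dt}{t}=-d(\Phi^\xi-\kappa_0^*\Phi^\xi).
\end{equation}

\smallskip
\emph{Step 3. Removing the orbit directions.} For $p\in N$ the element $\Phi(p)\in\g^*_\C$ is $K$-invariant. By Step 1, its restriction to $\kk$ does not depend on $p$. Consider the 1-form $\theta=\langle\Phi(p),g^{-1}dg\rangle$ on $G\times N$. It is invariant under left translations by $G$ and right translations by $K$, and it takes constant values on the generators of the latter. So $d\theta$ descends to a closed invariant form $\sigma_2$ on $P$. This form vanishes on $N$ and satisfies $\iota_\xi\sigma_2=-d\Phi^\xi$.

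The equation $e_\xi\cdot\varphi=0$ pulls back to $P$, where it says that $\iota_\xi(e^{-\sigma_2}\wedge\varphi|_P)=0$. The line spanned by this horizontal form is $G$-invariant. It is therefore pulled back from the line $\KK_N$ spanned by $\varphi_N:=\varphi|_N$. Let $q:U\to N$ be the projection, and put $\sigma=\sigma_1+\kappa_0^*\sigma_2$. From \eqref{equation retraction} and \eqref{equation sigma1} we get
\[
\KK=e^\sigma\wedge q^*\KK_N,\qquad d\sigma=0,\qquad\iota_\xi\sigma=-d\Phi^\xi .
\]
After the transform by $-\mathrm{Re}\,\sigma$, and with $\omega=\mathrm{Im}\,\sigma$, this becomes
\begin{equation}\label{equation almost product}
H=0,\qquad\alpha=0,\qquad\KK=e^{i\omega}\wedge q^*\KK_N,\qquad\iota_\xi\omega=-d\mu^\xi .
\end{equation}

Since $T_xN$ is a complement to the leaf, $\Theta\wedge\overline\Theta$ in \eqref{equation spinor} restricts to a volume form on $T_xN$. Thus $\varphi_N$ satisfies \eqref{equation spinor} near $0$, and has the maximal type $k$ at $0$. Moreover, \eqref{equation almost product} gives $d(q^*\varphi_N)=v'\cdot q^*\varphi_N$ for some $v'$. Vectors tangent to $Y$ annihilate $q^*\varphi_N$, so this equation restricts to $N$. Hence $\KK_N$ is a generalized complex structure on $N$ whose Poisson structure vanishes at $0$.

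It also follows that, for a real 2-form $\omega'$, the form $e^{i\omega'}\wedge q^*\varphi_N$ satisfies \eqref{equation spinor} at a point of $Y\times\{0\}$ exactly when $\omega'$ is nondegenerate on $TY$ at that point. In particular $\omega_Y:=\omega|_{Y\times\{0\}}$ is symplectic, with moment map $\mu_Y:=\mu|_{Y\times\{0\}}$.

\smallskip
\emph{Step 4. A Moser argument.} Regard $\omega_Y$ and $\mu_Y$ as defined on $Y\times N$. Let $r_t$ be multiplication by $t$ in $N$, with Euler vector field $\mathcal E$, and put
\[
\vartheta=\int_0^1r_t^*\iota_{\mathcal E}\omega\,\frac{dt}{t}.
\]
This invariant 1-form vanishes at the points of $Y\times\{0\}$, and
\[
d\vartheta=\omega-\omega_Y,\qquad\vartheta(\xi_M)=\mu^\xi-\mu_Y^\xi .
\]
Put $\omega_t=\omega_Y+t\,d\vartheta$, $\mu_t=\mu_Y+t(\mu-\mu_Y)$ and $\varphi_t=e^{i\omega_t}\wedge q^*\varphi_N$. All the $\omega_t$ restrict to $\omega_Y$ on $Y\times\{0\}$. So near the orbit the $\varphi_t$ define invariant generalized complex structures $\JJ_t$, and $\xi_M+i\,d\mu_t^\xi$ annihilates $\varphi_t$.

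Write $\JJ_t\vartheta=X_t+\zeta_t$. The invariant vector fields $X_t$ vanish on the orbit, so near the orbit their flow $\phi_t$ exists up to time $1$. Apply \eqref{equation flow} to $X_t+\zeta_t+i\vartheta$, and use $\dot\varphi_t=i\,d\vartheta\wedge\varphi_t$. For some functions $c_t$ we obtain
\[
\frac d{dt}\phi_t^*\varphi_t=\phi_t^*(c_t-d\zeta_t)\wedge\phi_t^*\varphi_t .
\]
Thus $\phi_1^*\KK$ is spanned by $e^{-B_2}\wedge\varphi_0$, where $B_2=\int_0^1\phi_t^*d\zeta_t\,dt$ is real, closed and invariant.

The sections $X_t+\zeta_t+i\vartheta$ and $\xi_M+i\,d\mu_t^\xi$ both annihilate $\varphi_t$, so their pairing is zero. Its real and imaginary parts give
\[
\zeta_t(\xi_M)=0,\qquad X_t\mu_t^\xi+\dot\mu_t^\xi=0 .
\]
The first equation implies $\iota_\xi B_2=0$, and the second implies $\phi_1^*\mu=\mu_Y$. So after applying $\phi_1$ and transforming by $B_2$, we have \eqref{equation almost product} with $\omega=\omega_Y$ and $\mu=\mu_Y$.

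Finally, by Bailey's theorem, a transform by a closed form pulled back from $N$ makes $\KK_N$ holomorphic Poisson. The form $B$ of the statement is the sum of the forms by which we have transformed.
\end{proof}

\subsection{The role of the hypotheses}\label{subsection examples}

\begin{example}
The unit sphere in $\mathfrak{su}(3)^*$ is a compact Poisson manifold, and its inclusion is a moment map for $SU(3)$. Its image meets the Weyl chamber in a circular arc. So compactness alone, without the generalized complex structure, does not give convexity.
\end{example}

\begin{example}
Let $M$ be a complex manifold, so that $\pi=0$. Any map $\mu:M\to\R^2$ is a Poisson moment map for the trivial action of a 2-torus, and its image need not be convex. Here $\alpha_\xi=Jd\mu^\xi$ is usually not closed, so the sections $\JJ d\mu^\xi$ generate an action of $\R^2$ on $E$ that does not descend to the torus. The condition $d\alpha_\xi+\iota_\xi H=0$ is thus essential for abelian groups.
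\end{example}

\begin{example}
The coadjoint action of $SU(2)$ on the holomorphic Poisson manifold $\mathfrak{sl}_2(\C)^*$ is hamiltonian, with $e_\xi=\xi_M+d\Phi^\xi$ for linear holomorphic functions $\Phi^\xi$. The origin is a leaf, and $SU(2)$ acts non-trivially on its normal space. So Theorem \ref{theorem splitting} fails for non-compact $M$.

Properness of $\mu$ does not repair this. On the complex curve $\C\setminus\{\pm1\}$, the trivial circle action is hamiltonian with $e=i\,d\log(z^2-1)$. The moment map $\log|z^2-1|$ is proper and has disconnected fibers.
\end{example}

\section{The moment polytope and the reduced spaces}\label{section polytope}

In this section we draw the global geometric consequences of Theorem \ref{theorem splitting}. Fix a maximal torus $T$ and a closed Weyl chamber $\T_+^*$. Let $\psi(x)$ be the point of $\T_+^*$ on the coadjoint orbit of $\mu(x)$, and put
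\[
\Delta=\psi(M),\qquad M_a=\mu^{-1}(a)/G_a=\psi^{-1}(a)/G\quad(a\in\Delta).
\]

\subsection{Convexity}

We use two known results.

The first is the local convexity theorem for hamiltonian symplectic manifolds \cite{Sjamaar, Knop}. For every orbit $O$ there is a convex polyhedral cone $C_O$ with vertex $\psi(O)$ such that $O$ has arbitrarily small connected invariant neighborhoods $Y$ for which $\psi:Y\to C_O$ is open and has connected fibers.

The second is the local-to-global principle of Hilgert, Neeb and Plank \cite{HNP}. Consider a proper map from a connected Hausdorff space to a vector space. Suppose that every point has arbitrarily small neighborhoods on which the map has connected fibers and is open as a map to a closed convex cone, with vertex the image of the point. Then the image is convex and agrees locally with these cones, the fibers are connected, and the map is open onto its image.

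\begin{theorem}\label{theorem convexity}
The set $\Delta$ is a convex polytope, the map $\psi:M\to\Delta$ is open, and the fibers of $\mu$ are connected.
\end{theorem}

\begin{proof}
In a product chart, $\psi$ is the projection $Y\times N\to Y$ followed by the corresponding map for $Y$. Since $N$ is a ball, the local-to-global principle applies to $\psi:M/G\to\T^*$. The image is compact, convex and locally polyhedral, so it is a polytope. The spaces $M_a$ and the groups $G_a$ are connected, and hence so are the fibers $\mu^{-1}(a)$.
\end{proof}

\subsection{Symplectic leaves}

The restriction of $\mu$ to a leaf is usually not proper, so the symplectic convexity theorem says nothing about it. Nevertheless the following holds.

\begin{theorem}\label{theorem leaves}
Let $\Sigma$ be any leaf of $M$, with its manifold topology. Then $\psi(\Sigma)=\Delta$, and $\Sigma\cap\mu^{-1}(a)$ is connected for every $a\in\Delta$.
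\end{theorem}

\begin{proof}
We only use product charts $U=Y\times N$ for which $Y$ and the fibers of $\psi|_Y$ are connected. The connected components of $\Sigma\cap U$ have the form $Y\times\ell$, with $\ell$ a leaf of $N$. We call them \emph{plaques}. On a plaque, $\psi$ has image $\psi(U)$, has connected fibers, and is open as a map to $\Delta$.

Fix $a\in\Delta$. Cover the compact set $\psi^{-1}(a)$ by finitely many charts $U_i$. Cover it again by finitely many charts $U_j'$ at points of $\psi^{-1}(a)$, so small that any two which meet lie in a common $U_i$. This is possible by the Lebesgue number lemma in $M/G$. Choose an open neighborhood $\Omega$ of $a$ in $\Delta$ such that
\[
\Omega\subset\bigcap_j\psi(U_j'),\qquad\psi^{-1}(\Omega)\subset\bigcup_jU_j' .
\]

Consider all the plaques of $\Sigma$ in the charts $U_j'$, with the equivalence relation generated by having a common point. For each class $\rho$, let $\Sigma_\rho$ be the part of the union of its plaques that lies over $\Omega$. The $\Sigma_\rho$ are disjoint open subsets of $\Sigma$, they cover $\Sigma\cap\psi^{-1}(\Omega)$, and $\psi:\Sigma_\rho\to\Omega$ is open and onto.

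This last map has connected fibers. Indeed, let $b\in\Omega$. Each plaque has a non-empty connected fiber over $b$. Two plaques with a common point lie in a single plaque of some $U_i$, whose fiber over $b$ is connected and contains both of theirs.

Let $R$ be the quotient of $\Sigma$ obtained by collapsing each connected component of each fiber of $\psi|_\Sigma$. We have shown that the part of $R$ over $\Omega$ is a disjoint union of copies of $\Omega$. So $R\to\Delta$ is a covering map. Since $R$ is connected and non-empty and $\Delta$ is convex, it is a bijection. Thus each space
\[
(\Sigma\cap\psi^{-1}(a))/G=(\Sigma\cap\mu^{-1}(a))/G_a
\]
is non-empty and connected. As $G_a$ is connected, the theorem follows.
\end{proof}

\subsection{Reduced spaces}

Sjamaar and Lerman \cite{SL} proved that the reduced spaces $Y_a$ of a hamiltonian symplectic manifold are stratified by orbit type. Each point has a neighborhood isomorphic, as a decomposed space, to the product of a ball and the cone on a compact stratified space. Each stratum has a symplectic form whose pullback agrees with the restriction of $\omega_Y$.

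\begin{theorem}\label{theorem strata}
For every $a\in\Delta$, the orbit type decomposition makes $M_a$ a connected stratified space, locally isomorphic to $Y_a\times N$. Each stratum carries an exact Courant algebroid with a generalized complex structure. Locally this structure is the product of a symplectic stratum of $Y_a$ and the holomorphic Poisson manifold $N$.
\end{theorem}

\begin{proof}
In a product chart $\mu^{-1}(a)=\mu_Y^{-1}(a)\times N$, and $G$ acts trivially on $N$. This gives the local description. The stratification property is preserved under products with a ball.

Let $Z\subset\mu^{-1}(a)$ be the preimage of a stratum. In each chart, the pullback of $e^B\wedge\KK$ to $Z$ is the pullback of the canonical line of the product structure on the stratum. If $B$ and $B'$ belong to two charts, then $B-B'$ is closed, invariant and annihilated by all $\iota_\xi$. Its pullback to $Z$ thus descends to a closed form on the stratum. These closed forms satisfy the cocycle condition. They glue the untwisted Courant algebroids of the charts, together with their generalized complex structures.
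\end{proof}

When $G_a$ acts freely on $\mu^{-1}(a)$, this is the usual generalized complex quotient. Its leaves are locally $Y_a\times\ell$, so they are the connected components of the spaces $(\Sigma\cap\mu^{-1}(a))/G_a$. In the singular case we take this as the definition of the leaves of $M_a$.

\begin{cor}\label{corollary leaf space}
For every $a\in\Delta$, the assignment $\Sigma\mapsto(\Sigma\cap\mu^{-1}(a))/G_a$ is a homeomorphism from the space of leaves of $M$ to the space of leaves of $M_a$. Corresponding leaves have the same transverse holomorphic Poisson structure, and in particular the same type.
\end{cor}

\begin{proof}
The assignment is a bijection by Theorem \ref{theorem leaves}. Its inverse is induced by $M_a\to M/G$, so it is continuous. A set of leaves that is open for $M_a$ is a union of sets of leaves meeting some $Y_a\times N'$, with $N'\subset N$ open. These are the leaves meeting the open set $Y\times N'$. The union of the leaves meeting an open set is open, because the leaves are the orbits of the hamiltonian flows. So the bijection is a homeomorphism. On both sides the transversal is $N$.
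\end{proof}

\begin{cor}
The type of every point of $M$ is at most $\frac12\min_{a\in\Delta}\dim M_a$. If some $M_a$ is a point, or has only strata of type zero, then $H$ is exact and $M$ is a $B$-transform of a hamiltonian symplectic manifold.
\end{cor}

\begin{proof}
Every leaf meets $\mu^{-1}(a)$, and at a point of type $k$ there we have $\dim N=2k$. Under either hypothesis the type is therefore zero everywhere. Then $\KK$ is spanned by a form $e^{b+i\omega}$ with $db=-H$ and $d\omega=0$.
\end{proof}

For instance, a torus action with isolated fixed points forces $M$ to be symplectic, since the reduced space at a vertex of $\Delta$ is then a point. Likewise the multiplicity free actions, those whose reduced spaces are all points, are exactly the symplectic ones classified in \cite{Delzant, KnopClassification}.

\section{Equivariant cohomology and deformations}\label{section cohomology}

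The bundle $L$ is a complex Lie algebroid. Its cohomology $H^\bullet(M,L)$ is de Rham cohomology for a symplectic manifold, and holomorphic Poisson cohomology for a holomorphic Poisson manifold. In general $H^1(M,L)$ consists of infinitesimal automorphisms modulo inner ones, and $H^2(M,L)$ consists of infinitesimal deformations \cite{Gualtieri}. In this section we adapt the Morse theory of Kirwan \cite{KirwanBook} and Atiyah--Bott \cite{AtiyahBott} to this cohomology. We work with sheaves, so that product charts can be used one orbit at a time.

\subsection{The Cartan complex}

Let $A$ be either $L$ or $T_\C M$. In the second case we put $e_\xi=\xi_M$. In both cases the bracket with $e_\xi$ is the infinitesimal action of $\xi$ on $A$. For an invariant open set $U$ we can therefore form the Cartan complex
\[
\cA(U)=\big(\Gamma(U,\Lambda^\bullet A^*)\otimes\C[\g]\big)^G,\qquad d_G=d_A+\iota_{e_\xi},
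\]
where linear polynomials have degree $2$. We denote its cohomology by $H_G(U,A)$. For $A=T_\C M$ we write $\cA_\dR$ and $H_G(U)$. The anchor makes $\cA$ a module over $\cA_\dR$.

These are complexes of fine sheaves on $M/G$. For a closed set $C\subset M/G$, the group $H(C,\cA)$ is thus the direct limit of the $H_G(U,A)$ over the neighborhoods of $C$. A map of such complexes which is a quasi-isomorphism on the stalks over $C$ induces an isomorphism on $H(C,\cdot\,)$.

In a product chart, $A$ is the product Lie algebroid $T_\C Y\times A_N$, and $e_\xi=\xi_Y$. For $A=L$ the identification sends $X\in T_\C Y$ to $X-i\,\iota_X\omega_Y$.

Suppose that a submanifold $Z$ has the form $Z_Y\times N$ in product charts. Then the elements of $A|_Z$ whose anchor is tangent to $Z$ form a Lie algebroid $A_Z$, locally equal to $T_\C Z_Y\times A_N$. This applies to a component $F$ of the fixed set of a subtorus $S$. In that case $S$ acts trivially on $A_F$, and $e_\xi|_F=0$ for $\xi\in\s$. Moreover $L_F$ is the Lie algebroid of the generalized complex structure obtained by pulling $\KK$ back to $F$.

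\begin{lemma}\label{lemma Kunneth}
Let a compact connected group $G'$ act on a manifold $Y'$ that has the homotopy type of a closed manifold. For every open set $N'\subset N$, the product map
\[
H_{G'}(Y')\otimes H(N',A_N)\longrightarrow H_{G'}(Y'\times N',\,T_\C Y'\times A_N)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
First let $G'$ be trivial. The usual homotopy operator in the $Y'$ direction shows that both sides are invariant under smooth homotopies of $Y'$. We may thus assume that $Y'$ is closed, and conclude by Mayer--Vietoris on a finite good cover.

In general, filter both complexes by polynomial degree. Since $G'$ is compact and connected, the first pages are the non-equivariant cohomologies tensored with $\C[\g']^{G'}$. So the general case follows from the first.
\end{proof}

In particular, the cohomology of the stalk of $\cA$ at an orbit $G/K$ is
\begin{equation}\label{equation stalk}
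\C[\kk]^K\otimes\cH_N,\qquad\cH_N:=\varinjlim_{N'\ni0}H(N',A_N).
\end{equation}

\subsection{Morse theory}

Identify $\g$ with $\g^*$ by an invariant inner product. We treat two cases at once.
\begin{enumerate}
\item[(I)] $f=|\mu|^2$. At a point $y$ we put $\beta=\mu(y)$.
\item[(II)] $G=T$ is a torus and $f=\mu^\beta$, where $\beta$ is a fixed element with $\exp(\R\beta)$ dense in $T$.
\end{enumerate}
In both cases $df_y$ is a positive multiple of $d\mu^\beta_y$. By Lemma \ref{lemma maximum},
\begin{equation}\label{equation critical}
df_y=0\iff\beta_M(y)=0\iff\pi^\sharp df_y=0 .
\end{equation}

In case (I), only finitely many $\beta\in\T$ occur at critical points. Indeed, such a $\beta$ lies in the Lie algebra $\T_y$ of the stabilizer of $y$ in $T$. It is therefore determined by the numbers $\mu^\xi(y)$, $\xi\in\T_y$. By Lemma \ref{lemma maximum}, these only depend on the component of the zero set of $\T_y$ that contains $y$, and there are finitely many such subalgebras and components.

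Let $S$ be the closure of $\exp(\R\beta)$. The image of the critical set in $M/G$ is then a finite disjoint union of compact pieces
\[
C=(F\cap\mu^{-1}(\beta))/G_\beta\quad\text{in case (I)},\qquad C=F\quad\text{in case (II)},
\]
where $F$ is a component of $M^S$ and, in case (I), $\beta\in\T_+^*$. Product charts show that $\mu^\beta$ is a Morse--Bott function. Let $\lambda_F$ be its index along $F$, and put
\[
\lambda_C=\lambda_F-\dim G/G_\beta .
\]

Write $\cH(t)=H_G(\{f<t\},A)$ for $t\leq\infty$.

\begin{lemma}\label{lemma regular}
If $c<s<t$ and $f$ has no critical value in $(c,t)$, then the restriction $\cH(t)\to\cH(s)$ is an isomorphism.
\end{lemma}

\begin{proof}
The statement is trivial if $t=\infty$. Otherwise pick $s'\in(c,s)$. By \eqref{equation critical} there is an invariant 1-form $\vartheta$ on $\{f<t\}$ such that $X=\pi^\sharp\vartheta$ satisfies $Xf\leq0$ everywhere and $Xf=-1$ where $f\geq s'$. The flow of $X$ exists for all positive times. It preserves $\{f<s\}$, and at time $t-s$ it maps $\{f<t\}$ into this set.

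The vector field $X$ is the anchor of an invariant section $u$ of $A$, namely $X$ itself or $\JJ\vartheta+i\vartheta$. The flow of $u$ acts on the Cartan complex with generator $[d_G,\iota_u]$, so it is homotopic to the identity. At time $t-s$ it gives an inverse to the restriction.
\end{proof}

Now fix a critical value $c$. Let $\cR$ be the complex of fine sheaves on $M/G$ given by
\[
\cR(U)=\mathrm{Cone}\big(\cA(U)\to\cA(U\cap\{f<c\})\big)[-1].
\]
It computes the cohomology of $U$ relative to $U\cap\{f<c\}$. There are natural maps $\cR\to\cA$ and $\cR_\dR\otimes\cA\to\cR$.

\begin{lemma}\label{lemma local Morse}
The stalk of $\cR$ is acyclic at every orbit in $\{f\leq c\}$ other than the critical orbits at level $c$. At an orbit $G/K$ in a critical piece $C$ at level $c$, its cohomology is a free copy of \eqref{equation stalk}, obtained by multiplication with the Thom class of a symplectic representation $V_-$ of $K$. The dimension of $V_-$ is $\lambda_C$, and no weight of $S$ on $V_-$ vanishes at $\beta$.
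\end{lemma}

\begin{proof}
The claim is clear where $f<c$. At level $c$ we use a product chart, in which $f$ is a function on $Y$. If the orbit is not critical, $f$ can be taken as a linear coordinate on a slice. Then $Y\cap\{f<c\}\to Y$ is a homotopy equivalence for arbitrarily small tubes $Y$, and Lemma \ref{lemma Kunneth} applies.

Let the orbit of $y$ be critical, so that $\beta\in\kk$. Consider case (I). By the normal form of \cite{Marle, GS}, $Y$ is a neighborhood of the zero section in $G\times_K(\mm\oplus V)$, and
\[
\mu[g,\nu,v]=g\cdot(\beta+\nu+\mu_V(v)).
\]
Here $\g_\beta=\kk\oplus\mm$ is an orthogonal decomposition, and $V$ is a unitary representation of $K$ with quadratic moment map $\mu_V$. Thus
\[
f=c+2\mu_V^\beta(v)+|\mu_V(v)|^2+|\nu|^2 .
\]
Let $V_-$ be the sum of the weight spaces of $S$ on which $\mu_V^\beta$ is negative definite, and let $V'$ be its orthogonal complement. Both are $K$-invariant, because $K$ centralizes $\beta$. So $\mu_V(v_-+v')=\mu_V(v_-)+\mu_V(v')$, and
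\[
f(\nu,tv_-+v')=f(\nu,v')+2t^2\big(\mu_V^\beta(v_-)+\langle\mu_V(v_-),\mu_V(v')\rangle\big)+t^4|\mu_V(v_-)|^2 .
\]

Take $Y=\{|v_-|<\varepsilon,\ |v'|<\delta,\ |\nu|<\delta\}$ with $\delta\ll\varepsilon\ll1$. Then $f\geq c$ where $v_-=0$, the function $f$ decreases strictly along the rays in $V_-$, and $f<c$ where $|v_-|\geq\varepsilon/2$. Hence the inclusion
\[
Y\cap\{f<c\}\subset Y\cap\{v_-\neq0\}
\]
is an equivariant homotopy equivalence. The Thom isomorphism for $G\times_KV_-$ and Lemma \ref{lemma Kunneth} now give the stalk.

The Hessian of $\mu^\beta$ at $y$ is the direct sum of the Hessian of $\mu_V^\beta$, a negative definite form on $\g/\g_\beta$, and the zero form. So $\dim V_-=\lambda_C$.

In case (II) we have $Y\subset V$ and $f=c+\mu_V^\beta$, and the same argument applies.
\end{proof}

\begin{lemma}\label{lemma Euler}
For a critical piece $C$ at level $c$ there is an isomorphism of $\C[\g]^G$-modules $H^{\bullet-\lambda_C}(C,\cA)\cong H^\bullet(C,\cR)$. The natural map $H(C,\cR)\to H(C,\cA)$ is injective.
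\end{lemma}

\begin{proof}
Put $\lambda=\lambda_C$. Given an equivariant cocycle of degree $\lambda$, take its component in $\Omega^0\otimes\C[\g]$ and evaluate it at $\beta$. The result is a locally constant function on $F$, which only depends on the cohomology class. This defines a map from the $\lambda$-th cohomology sheaf of $\cR_\dR|_C$ to the constant sheaf $\C$. It sends the local Thom class to the product of the weights of $V_-$ at $\beta$, up to a non-zero constant. By Lemma \ref{lemma local Morse} the map is an isomorphism, and the lower cohomology sheaves vanish.

Hence there is a class $\tau\in H^\lambda(C,\cR_\dR)$ whose evaluation is $1$. Represent it by a cocycle near $C$. By Lemma \ref{lemma local Morse}, multiplication by $\tau$ is a quasi-isomorphism $\cA[-\lambda]\to\cR$ on the stalks over $C$. This proves the first claim. For the second, we must show that the image $\epsilon\in H^\lambda(C,\cA_\dR)$ of $\tau$ acts injectively on $H(C,\cA)$.

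Restrict from $(M,G,A)$ to $(F,G_\beta,A_F)$. By Lemma \ref{lemma Kunneth}, applied to $Y$ and to $Y^S$, the stalks of both Cartan complexes over $C$ have cohomology \eqref{equation stalk}, and the restriction is a quasi-isomorphism there.

The torus $S$ is central in $G_\beta$ and acts trivially on $A_F$, with $e_\xi|_F=0$ for $\xi\in\s$. Writing $\g_\beta=\s\oplus\s^\perp$, the Cartan complex of $F$ is therefore a tensor product of complexes $\cB\otimes\C[\s]$, where $\cB$ is the Cartan complex built on $\s^\perp$. So
\begin{equation}\label{equation tensor}
H(C,\cA)\cong H(C,\cB)\otimes\C[\s].
\end{equation}
Decompose $\epsilon=\epsilon_0+\epsilon_2+\cdots$ by the degree in the first factor. The term $\epsilon_0$ is a locally constant function from $C$ to $\C[\s]$. Its values are non-zero polynomials, since they take the value $1$ at $\beta$. As $C$ is compact, it is a finite union of open and closed subsets on which $\epsilon_0$ is constant. So multiplication by $\epsilon_0$ is injective on \eqref{equation tensor}. Looking at terms of lowest degree in the first factor, we see that multiplication by $\epsilon$ is injective too.
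\end{proof}

\begin{proposition}\label{proposition perfect}
Let $c$ be a critical value of $f$, and let $c^+$ be the next one, or $\infty$ if there is none. There is an exact sequence of $\C[\g]^G$-modules
\[
0\to\bigoplus_{f(C)=c}H^{\bullet-\lambda_C}(C,\cA)\to\cH^\bullet(c^+)\to\cH^\bullet(c)\to0 .
\]
\end{proposition}

\begin{proof}
Put $D=\{f\leq c\}/G$. By Lemma \ref{lemma regular}, $\cH(c^+)=\varinjlim_{t\downarrow c}\cH(t)=H(D,\cA)$. The definition of $\cR$ gives a long exact sequence
\[
\cdots\to H(D,\cR)\to H(D,\cA)\to\cH(c)\to\cdots .
\]
By Lemma \ref{lemma local Morse}, $H(D,\cR)=\bigoplus_CH(C,\cR)$. The first map is injective, because by Lemma \ref{lemma Euler} it is still injective after restriction to the critical pieces.
\end{proof}

\subsection{Surjectivity and the fixed point formula}

We state surjectivity at level zero. Other levels reduce to this one by taking the product with a coadjoint orbit.

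\begin{theorem}\label{theorem surjectivity}
Suppose that $0\in\Delta$. The restriction
\[
H_G^\bullet(M,A)\to H^\bullet(\mu^{-1}(0)/G,\cA)
\]
is surjective, and it is bijective in degrees $0$ and $1$. In particular $H_G(M)\to H_G(\mu^{-1}(0))$ is surjective. If $G$ acts freely on $\mu^{-1}(0)$, and $L_0$ is the Lie algebroid of the quotient $M_0$, we obtain a surjection
\[
H_G^\bullet(M,L)\to H^\bullet(M_0,L_0).
\]
\end{theorem}

\begin{proof}
Use case (I). The source of the restriction is $\cH(\infty)$. By Lemma \ref{lemma regular} its target is $\cH(0^+)$, where $0^+$ is the critical value following $0$. So surjectivity follows from Proposition \ref{proposition perfect}.

By Theorem \ref{theorem convexity}, $f=|\psi|^2$ has no local minimum outside $\mu^{-1}(0)$. Hence at positive critical levels $V_-\neq0$, that is, $\lambda_C\geq2$. This gives bijectivity in degrees $0$ and $1$.

In the free case put $Z=\mu^{-1}(0)$. By the construction in Theorem \ref{theorem strata}, $L_0$ is the quotient of $L_Z$ by the sections $e_\xi$ and by $G$. We thus have maps from $\cA|_{M_0}$ and from $\Lambda^\bullet L_0^*$ to the Cartan complex of $L_Z$. By Lemma \ref{lemma Kunneth} all three complexes have stalk cohomology $\cH_N$, and both maps are quasi-isomorphisms. So $H(Z/G,\cA)=H(M_0,L_0)$.
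\end{proof}

\begin{cor}
Suppose that $0\in\Delta$ and that $G$ acts freely on $\mu^{-1}(0)$. Then $H^1(M_0,L_0)\cong H^1(M,L)$. Every infinitesimal deformation of $M_0$ is induced by a class in $H^2_G(M,L)$, and
\[
\dim H^2(M_0,L_0)\leq\dim H^2(M,L)+\dim Z(G).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lemma maximum}(2), $d_L$-closed functions are constant. If $u$ is an invariant 1-cocycle, then $u(e_\xi)$ is $d_L$-closed. It vanishes at a maximum of $\mu^\xi$, where $e_\xi=0$, so it is zero. Thus $H^1_G(M,L)=H^1(M,L)$.

A class in the kernel of $H^2_G(M,L)\to H^2(M,L)$ is represented by an equivariant linear map from $\g$ to the $d_L$-closed functions, that is, by an element of $(\g^*_\C)^G$. Now apply Theorem \ref{theorem surjectivity}.
\end{proof}

\begin{theorem}\label{theorem fixed points}
Let $T\subset G$ be a maximal torus, and let $\beta\in\T$ generate a dense subgroup of $T$. Then $H_T(M,L)$ is a free $\C[\T]$-module, and
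\[
H^k(M,L)\cong\bigoplus_FH^{k-\lambda_F}(F,L_F),
\]
where $F$ runs over the components of $M^T$ and $\lambda_F$ is the index of $\mu^\beta$ along $F$.
\end{theorem}

\begin{proof}
Use case (II) for the action of $T$. Here \eqref{equation tensor} reads $H(F,\cA)=H(F,L_F)\otimes\C[\T]$, which is free. The sequences of Proposition \ref{proposition perfect} therefore split, and
\[
H_T^\bullet(M,L)\cong\bigoplus_FH^{\bullet-\lambda_F}(F,L_F)\otimes\C[\T].
\]
In the Cartan complex $\Gamma(\Lambda^\bullet L^*)^T\otimes\C[\T]$, set the variables equal to zero one at a time. By freeness, at each step the variable acts injectively on cohomology, so the new cohomology is its cokernel. At the end we obtain $H(M,L)=H_T(M,L)/\T^*H_T(M,L)$.
\end{proof}

The indices $\lambda_F$ are even, and $H^0=\C$ on each compact connected generalized complex manifold. So there is a unique component $F_{\min}$ of index $0$, and
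\[
H^2(M,L)\cong H^2(F_{\min},L_{F_{\min}})\oplus\C^{\,r},
\]
where $r$ is the number of components of index $2$. Thus, to first order, the deformations of $M$ are those of $F_{\min}$ together with $r$ complex parameters.

\subsection{Comparison with other results in the literature}

Uribe \cite{Uribe} considers two notions of hamiltonian action on an exact Courant algebroid, which differ by the constants $\iota_\xi\alpha_\eta+\iota_\eta\alpha_\xi$. When there is a moment map these constants vanish, because $L$ is isotropic. Our results therefore apply under either notion.

For tori, Theorem \ref{theorem convexity} is due to Nitta \cite{Nitta}, and the de Rham part of Theorem \ref{theorem surjectivity} is due to Baird and Lin \cite{BairdLin}. Their arguments rest on the Morse--Bott property of the components of $\mu$, and do not describe the structure $\JJ$ near an orbit. Baird and Lin also treat twisted de Rham cohomology, which we have not considered. In \cite{BairdLinExamples} they bound the rank of a torus acting effectively on a topologically twisted manifold, and they construct twisted examples by surgery. The generalized complex structures on the pieces of a singular quotient are due to Goldberg \cite{Goldberg}. What Theorem \ref{theorem strata} adds is the local model and the stratification.

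The splitting theorems of \cite{AbouzaidBoyarchenko, BLM} decompose a neighborhood of a point or of a transversal, but they do not trivialize the action or the moment map on the transversal. As section \ref{subsection examples} shows, this is impossible in general. For presymplectic manifolds, Lin and Sjamaar \cite{LinSjamaar} obtain convexity under a cleanness hypothesis. Lemma \ref{lemma maximum} and Proposition \ref{proposition stabilizer} play a similar role here, and they hold automatically.

Equivariant formality for the $\bar\partial$-complex of differential forms was studied by Lin \cite{Lin} under the $\bar\partial\partial$-lemma. Theorems \ref{theorem surjectivity} and \ref{theorem fixed points} concern the deformation complex and need no such hypothesis. For symplectic manifolds they reduce to Kirwan's surjectivity theorem and to the perfection of the moment map.

Finally, all our results concern hamiltonian actions on compact manifolds. They do not apply to the more general reductions of \cite{BCG}, which need not preserve the type.

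\end{document}
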